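\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\erfc{\operatorname{erfc}}

\begin{document}

\title[Partial sums in the transition regions]{Partial sums of entire functions in the transition regions, and a problem of Newman and Abian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive transition region expansions for the partial sums of an arbitrary entire function $f$ without zeros, of finite or infinite order. Outside a small set of radii, they have the same shape as for the normalised incomplete gamma function: a complementary error function followed by a series with polynomial coefficients. We deduce that zeros of the partial sums gather on a copy of Szeg\H{o}'s curve. This answers a question of Newman and Abian affirmatively and in a sharp form: the partial sums have zeros $z$ at which $|f(z)|=M(|z|,f)^{-1+o(1)}$. We also prove that, for every transcendental entire function, each component of $\{|f|<\varepsilon\}$ contains zeros of infinitely many partial sums.
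\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

Let $f(z)=\sum_{k=0}^\infty c_kz^k$ be an entire function. We write
\[
S_n(z)=\sum_{k=0}^n c_kz^k,\qquad M(r,f)=\max_{|z|=r}|f(z)|.
\]
By Hurwitz's theorem, every zero of $f$ attracts zeros of the $S_n$. If $f$ has no zeros, then the zeros of $S_n$ escape to infinity, into regions where $S_n$ is a poor approximation to $f$. D.~J.~Newman and A.~Abian asked whether some of them must nevertheless be approximate zeros of $f$ \cite[Problem 2.60]{HL}:

\smallskip
\noindent\emph{If $f$ is a non-constant entire function without zeros and $\varepsilon>0$, must there exist $n$ and $z_0$ such that $S_n(z_0)=0$ and $|f(z_0)|<\varepsilon$?}
\smallskip

A zero-free function of finite order is the exponential of a polynomial, so the substance of the question lies in infinite order. There, no asymptotic formula for $f$ or for its coefficients is available. We know of no earlier solution.

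For $f(z)=\e^z$, the quotient $S_n(z)/f(z)$ is the normalised incomplete gamma function $Q(n+1,z)$. Nemes and Olde Daalhuis \cite{NOD} expanded $Q(a,z)$ in the transition region $z=a+\tau a^{1/2}$. They separated the error function in the stretched variable $\tau$, obtained a series with polynomial coefficients, and located quantiles and zeros by inverting it. We shall obtain an expansion of the same form, and its inversion, for every zero-free $f$. Its leading term gives a lower bound for $S_n$ that is used in our proof of the following answer.

\begin{theorem}\label{thmA}
Let $f$ be a non-constant entire function without zeros. There are $n_j\to\infty$ and $z_j\to\infty$ such that
\begin{equation}\label{sharp}
S_{n_j}(z_j)=0\qquad\text{and}\qquad \log|f(z_j)|\sim-\log M(|z_j|,f).
\end{equation}
Moreover, put $L(n)=n/(\log n\,(\log\log n)^2)$. Then $S_{n_j}$ has at least $cL(n_j)$ zeros, counted with multiplicity, at which $|f|\le\exp(-L(n_j)/4)$. Here $c>0$ is an absolute constant.
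\end{theorem}

The factor $-1$ in \eqref{sharp} cannot be improved, since $|\e^z|\ge \e^{-|z|}$.

The zeros in Theorem \ref{thmA} lie near the points of maximum modulus. The set $\{|f|<\varepsilon\}$ may have many other components, in which $f$ decays much more slowly. Our second result shows that none of them is missed, and it requires no assumption on the zeros of $f$.

\begin{theorem}\label{thmB}
Let $f$ be a transcendental entire function and let $\varepsilon>0$. Every component of $\{z:|f(z)|<\varepsilon\}$ contains a zero of $S_n$ for infinitely many $n$.
\end{theorem}

In Section \ref{s6}, we show that ``infinitely many $n$'' cannot be replaced by ``all large $n$''.

To state the expansions, let $f=\e^g$ be non-constant and zero-free. For each $r$, choose a point $z_r$ with $|z_r|=r$ and $|f(z_r)|=M(r,f)$, and put
\begin{equation}\label{par}
A=\log M(r,f),\qquad \nu=z_rg'(z_r),\qquad N=\frac{\nu}{A},\qquad a=\frac{z_rg'(z_r)+z_r^2g''(z_r)}{N^2}.
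\end{equation}
The number $\nu$ is real, because $z_r$ maximises $\Re g$ on its circle. We also write $\ell=\log(2+N)$. For the exponential function, $A=\nu=a=r$ and $N=1$.

\begin{theorem}\label{thmC}
There is a set $E\subset[1,\infty)$ with $\int_E\d r/r<\infty$ such that the following holds as $r\to\infty$ outside $E$. We have $a\sim A$ and $\ell=\O(\log\log A)$. If $n$ is an integer with $|n-\nu|\le1$, and $z=z_r\exp\big(\tau/(Na^{1/2})\big)$, then for every fixed $m\ge0$,
\begin{equation}\label{exp}
\frac{S_n(z)}{f(z)}=\tfrac12\erfc\big(2^{-\frac12}\tau\big)+\frac{1}{\sqrt{2\pi a}}\exp\Big(-\frac{\tau^2}{2}\Big)\left(\sum_{k=0}^{m-1}\frac{C_k(\tau)}{a^{k/2}}+\O\Big(\frac{\ell}{A^{m/2}}\Big)\right),
\end{equation}
uniformly for bounded complex $\tau$. Here $C_k$ is a polynomial of degree at most $3k+2$. Its coefficients depend on $r$ and $n$, and are $\O_k(\ell)$.
\end{theorem}

The polynomial $C_0$ is given in \eqref{C0}. The dependence on $r$ and $n$ reflects the fact that $|f|$ may have many peaks of comparable height on the circle $|z|=r$. As for the incomplete gamma function, the expansion can be inverted.

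\begin{proposition}\label{propD}
Fix $\tau_0\in\mathbb C$ and put $q=\frac12\erfc(2^{-1/2}\tau_0)$. In the setting of Theorem \ref{thmC}, the equation $S_n(z)=qf(z)$ has a solution with
\[
\tau=\tau_0+\sum_{k=0}^{m-1}\frac{d_k(\tau_0)}{a^{(k+1)/2}}+\O\Big(\big(\ell A^{-\frac12}\big)^{m+1}\Big).
\]
The $d_k$ are polynomials with coefficients $\O_k(\ell^{k+1})$, and $d_0=C_0$.
\end{proposition}

The case $q=0$ describes zeros of $S_n$ at which $f$ is very large. These are the ends of two long arcs of zeros. To describe the arcs, let
\[
\Sigma=\{s:\Re s\le0,\ \Re\e^s=1+\Re s\},\qquad
V(s)=\begin{cases}\max(\Re\e^s,\,1+\Re s),&\Re s\le0,\\ 1+\Re s,&\Re s\ge0.\end{cases}
\]
The map $\omega=\e^s$ takes $\Sigma$ onto Szeg\H{o}'s curve $|\omega\e^{1-\omega}|=1$, $|\omega|\le1$.

\begin{theorem}\label{thmE}
In the setting of Theorem \ref{thmC}, we have $A^{-1}\log|S_n(z_r\e^{s/N})|\to V(s)$ in $L^1_{\mathrm{loc}}(\mathbb C)$. Consequently, the counting measure of the zeros of $s\mapsto S_n(z_r\e^{s/N})$, divided by $A$, converges vaguely to $\Delta V/(2\pi)$. The support of this measure is $\Sigma$.
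\end{theorem}

Section \ref{section2} reviews earlier work. Theorem \ref{thmC} and Proposition \ref{propD} are proved in Section \ref{s3}, Theorems \ref{thmE} and \ref{thmA} in Section \ref{s4}, and Theorem \ref{thmB} in Section \ref{s5}. Section \ref{s6} contains comparisons and examples. Appendix \ref{app} supplies the Wiman--Valiron estimate that we use.

\section{Historical overview}\label{section2}

Szeg\H{o} \cite{Sz} proved that the zeros of the partial sums of $\e^z$, divided by $n$, accumulate on the whole of the curve that bears his name. The curve meets the negative axis at $-\omega_0$, where
\begin{equation}\label{om}
\omega_0+1+\log\omega_0=0,\qquad \omega_0=0.278\ldots.
\end{equation}
This answers the question of Newman and Abian for the exponential function. Newman and Rivlin \cite{NR} found the error function limit at the corner $\omega=1$, and Kriecherbauer et al.\ \cite{KKMM} obtained precise asymptotics for all the zeros. For $Q(a,z)$, uniform expansions are due to Temme \cite{Te}. The expansion of \cite{NOD} reads
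\begin{equation}\label{nod}
Q\big(a,a+\tau a^{\frac12}\big)\sim\tfrac12\erfc\big(2^{-\frac12}\tau\big)+\frac{1}{\sqrt{2\pi a}}\exp\Big(-\frac{\tau^2}{2}\Big)\Big(\frac{\tau^2-1}{3}+\cdots\Big),
\end{equation}
where the $k$th coefficient is a polynomial of degree $3k+2$.

Edrei, Saff and Varga \cite{ESV} obtained limit curves and error function limits for Mittag-Leffler functions and related families. Vargas \cite{V1} proved the error function limit for functions that behave like $z^\alpha(\log z)^\beta\exp(z^\lambda)$ in one sector and are exponentially smaller elsewhere; see also \cite{V2}. For real $\tau$, the limit appears in Hayman's theory of admissible functions \cite{H56}. These may have infinite order, but are required to have a single dominant peak on each large circle. To our knowledge, these are the closest predecessors of Theorems \ref{thmC} and \ref{thmE}. Our theorems make no assumption on the order of $f$, the regularity of its growth, the signs of its coefficients, or the number of its peaks.

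For general entire functions, the classical results are those of Carlson \cite{Ca} and Rosenbloom \cite{Ro}, which concern the distribution of the zeros in angles. They do not decide the present question, because the set $\{|f|<\varepsilon\}$ can be contained in a half-strip.

Several of our tools are borrowed. The Cauchy integral for $S_n$ is used as in \cite{KKMM,V1}. Splitting off the error function from an integral with a pole near a saddle point is standard, compare \cite{Te}. The form of \eqref{exp} and its inversion follow \cite{NOD}. Lemma \ref{WV} is a version of the Wiman--Valiron theorem in the style of Macintyre \cite{Ma,H74}. Lemma \ref{tur} is a relative of Tur\'an's lemma \cite{Tu}, and its proof uses the classical Wronskian device of value distribution theory.

\section{Proof of Theorem \ref{thmC} and Proposition \ref{propD}}\label{s3}

The set $E$ comes from the following lemma, which is proved in Appendix \ref{app}.

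\begin{lemma}\label{WV}
There is a set $E$ of finite logarithmic measure such that, as $r\to\infty$ outside $E$,
\begin{equation}\label{wv1}
M(r,g)\sim g(z_r)\sim A,\qquad 1-o(1)\le N\le(1+o(1))\log A\,(\log\log A)^2,
\end{equation}
and
\begin{equation}\label{wv2}
g(\xi\e^{s/N})=g(\xi)\e^s+o(A),
\end{equation}
uniformly for $|\xi|=r$ and bounded complex $s$.
\end{lemma}

By Cauchy's estimates, \eqref{wv2} may be differentiated with respect to $s$. We put
\[
\varphi(\sigma)=g(z_r\e^{\sigma/N})-g(z_r)-\frac{(n+1)\sigma}{N}.
\]
Then $\varphi(\sigma)=A(\e^\sigma-1-\sigma)+o(A)$ for bounded $\sigma$. In particular $a=\varphi''(0)\sim A$, and the numbers
\[
\kappa_1=\varphi'(0)=\frac{\nu-n-1}{N},\qquad \kappa_j=\frac{\varphi^{(j)}(0)}{a}\quad(j\ge3)
\]
are bounded, each for fixed $j$.

We first estimate $f$ on the whole circle. For real $y$, let $U(y)=\Re\varphi(\im y)=\Re g(z_r\e^{\im y/N})-A$. Then $U\le0$ and $U(0)=U'(0)=0$. By Lemma \ref{WV}, uniformly in $y$,
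\[
|U'|\le2A,\qquad U''=-(U+A)+o(A).
\]
For $|y|\le1$ we have $U''(y)=-A\cos y+o(A)\le-A/2$, and so
\begin{equation}\label{peak}
U(y)\le-Ay^2/4\qquad(|y|\le1).
\end{equation}
On any closed interval of length $\frac18$, either $U\le-A/4$ throughout, or $U\ge-A/2$ throughout. In the second case $U''\le-A/4$. Hence $U(y)\le-A(y-y_*)^2/8$, where $y_*$ is the point at which $U$ is largest on the interval. In both cases the integral of $\e^U$ over the interval is $\O(A^{-1/2})$. Summing over such intervals gives
\begin{equation}\label{far}
\int_{-\pi N}^{\pi N}\frac{\e^{U(y)}}{1+|y|}\,\d y=\O\big(\ell A^{-\frac12}\big).
\end{equation}

Now let $z=z_r\e^{s/N}$ with $\Re s>0$ and $|s|\le\frac12$. We start from
\[
S_n(z)=\frac1{2\pi\im}\oint_{|\xi|=r}f(\xi)\Big(\frac z\xi\Big)^{n+1}\frac{\d\xi}{z-\xi}.
\]
The substitution $\xi=z_r\e^{\sigma/N}$ turns this into
\begin{equation}\label{cauchy}
\frac{S_n(z)}{f(z)}=\e^{-\varphi(s)}\left(\frac1{2\pi\im}\int_{-\im}^{\im}\frac{\e^{\varphi(\sigma)}}{s-\sigma}\,\d\sigma+J(s)\right),
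\end{equation}
where
\[
J(s)=\frac1{2\pi\im}\int_{-\im\pi N}^{\im\pi N}\e^{\varphi(\sigma)}\left(\frac{1}{N(\e^{(s-\sigma)/N}-1)}-\frac{\mathbf 1_{\{|\sigma|\le1\}}}{s-\sigma}\right)\d\sigma.
\]
The expression in the last bracket is holomorphic in $|s|\le\frac12$, and is $\O(1/(1+|\sigma|))$ there. By \eqref{far}, $J$ is holomorphic and $\O(\ell A^{-1/2})$ in that disc.

We pass to the stretched variables $\tau=sa^{1/2}$ and $x=\sigma a^{1/2}$, and write $\varphi(\sigma)=\frac12x^2+\rho(x)$, with
\[
\rho(x)=\frac{\kappa_1x}{a^{1/2}}+\sum_{j=1}^\infty\frac{\kappa_{j+2}\,x^{j+2}}{(j+2)!\,a^{j/2}}.
\]
Let $\mathcal L$ be the line $\im a^{1/2}\mathbb R$, directed upwards, and let $\mathcal L_0$ be its part with $|x|\le|a|^{1/2}$. For $\tau$ to the right of $\mathcal L$,
\[
\frac1{2\pi\im}\int_{\mathcal L}\frac{\e^{x^2/2}}{\tau-x}\,\d x=\tfrac12\e^{\tau^2/2}\erfc\big(2^{-\frac12}\tau\big).
\]
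Therefore \eqref{cauchy} becomes
\begin{equation}\label{ident}
\frac{S_n(z)}{f(z)}=\tfrac12\erfc\big(2^{-\frac12}\tau\big)+\e^{-\tau^2/2}\Big(I(\tau)-I_*(\tau)+\e^{-\rho(\tau)}J\big(\tau a^{-\frac12}\big)\Big),
\end{equation}
where
\[
I(\tau)=\frac1{2\pi\im}\int_{\mathcal L_0}\e^{x^2/2}\,\frac{\e^{\rho(x)-\rho(\tau)}-1}{\tau-x}\,\d x,\qquad
I_*(\tau)=\frac1{2\pi\im}\int_{\mathcal L\setminus\mathcal L_0}\frac{\e^{x^2/2}}{\tau-x}\,\d x.
\]
Every term of \eqref{ident} is holomorphic for $|\tau|<\frac12|a|^{1/2}$. The identity thus holds in that whole disc, and we now take $\tau$ bounded.

Clearly $I_*(\tau)=\O(\e^{-A/4})$. By \eqref{peak}, the part of $I(\tau)$ with $|x|>A^{1/12}$ is $\O(\exp(-A^{1/6}/6))$. In the disc $|x|\le A^{1/12}$ we have $\rho(x)=o(1)$, and Taylor's theorem gives
\[
\e^{\rho(x)-\rho(\tau)}-1=\sum_{j=1}^{m}\frac{q_j(x,\tau)}{a^{j/2}}+\O\left(\frac{(1+|x|)^{3m+3}}{A^{(m+1)/2}}\right).
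\]
Here $q_j$ is a polynomial of total degree at most $3j$, with bounded coefficients, and it vanishes for $x=\tau$. The remainder is holomorphic in $x$ and also vanishes at $x=\tau$. By the maximum principle, it obeys the same bound after division by $\tau-x$.

We integrate term by term, and extend the integrals of the polynomial terms to $\mathcal L$ at an exponentially small cost. The result is an expansion of $\sqrt{2\pi a}\,I(\tau)$ in powers of $a^{-1/2}$, with error $\O(A^{-m/2})$. The coefficient of $a^{-k/2}$ arises from $q_{k+1}/(\tau-x)$, so it is a polynomial of degree at most $3k+2$ with bounded coefficients.

Finally, the Taylor coefficients of $\sqrt{2\pi a}\,J$ at the origin are $\O_k(\ell)$. Hence $\sqrt{2\pi a}\,\e^{-\rho(\tau)}J(\tau a^{-1/2})$ has an expansion of the same kind, with polynomials of degree at most $3k$, coefficients $\O_k(\ell)$, and error $\O(\ell A^{-m/2})$. This proves \eqref{exp}. Since $q_1=\kappa_1(x-\tau)+\kappa_3(x^3-\tau^3)/6$, we also obtain
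\begin{equation}\label{C0}
C_0(\tau)=-\frac{\kappa_3}{6}(\tau^2-1)-\kappa_1+\sqrt{2\pi a}\,J(0).
\end{equation}

We turn to Proposition \ref{propD}. By \eqref{exp}, the equation to be solved is
\begin{equation}\label{inv}
Y(\tau)=\sum_{k=0}^{m-1}\frac{C_k(\tau)}{a^{(k+1)/2}}+\O\big(\ell A^{-(m+1)/2}\big),
\end{equation}
where
\[
Y(\tau)=\sqrt{\frac\pi2}\,\e^{\tau^2/2}\Big(\erfc\big(2^{-\frac12}\tau_0\big)-\erfc\big(2^{-\frac12}\tau\big)\Big)
\]
and the error term is holomorphic in $\tau$. We have $Y(\tau_0)=0$ and $Y'=\tau Y+1$. Thus $Y'(\tau_0)=1$, and all Taylor coefficients of $Y$ at $\tau_0$ are polynomials in $\tau_0$.

Substitute $\tau=\tau_0+\sum_kd_ka^{-(k+1)/2}$ into \eqref{inv} and compare powers of $a^{-1/2}$. This expresses $d_k$ as a polynomial in $\tau_0,d_0,\dots,d_{k-1}$. By induction, $d_k$ is a polynomial in $\tau_0$ with coefficients $\O_k(\ell^{k+1})$, and $d_0=C_0$. The sum over $k<m$ satisfies \eqref{inv} up to $\O((\ell A^{-1/2})^{m+1})$. Near $\tau_0$, the difference of the two sides of \eqref{inv} has derivative $1+o(1)$. Rouch\'e's theorem now gives an exact solution within the stated distance. \qed

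\section{Proof of Theorems \ref{thmE} and \ref{thmA}}\label{s4}

Let $z=z_r\e^{s/N}$, and consider the subharmonic functions
\[
v_r(s)=\frac1A\Big(\log|S_n(z)|-A-\frac nN\Re s\Big).
\]
Put $W(s)=\Re\e^s-1-\Re s$. Since $n\sim NA$, we have to show that $v_r$ tends to $0$ for $\Re s>0$, and to $\max(W,0)$ for $\Re s<0$.

Cauchy's inequality $|c_k|r^k\le\e^A$ shows that the $v_r$ are locally uniformly bounded above. It also gives
\begin{align}
Av_r(s)&\le\log(n+1)&&(\Re s\ge0),\label{right}\\
|f(z)-S_n(z)|&\le\frac{N}{|\Re s|}\exp\Big(A+\frac nN\Re s\Big)&&(\Re s<0).\label{left}
\end{align}
By \eqref{wv1}, $\log(n+1)=\O(\log A)$.

The essential step is a lower bound, which is supplied by the transition region. At $s_1=A^{-1/2}$ we have $\tau\to1$ and $\varphi(s_1)\to\frac12$. By Theorem \ref{thmC}, $S_n(z)/f(z)\to\frac12\erfc(2^{-1/2})\ne0$ at this point. Hence $Av_r(s_1)=\O(1)$.

By \eqref{right}, the function $h=\log(n+1)-Av_r$ is non-negative and superharmonic in the right half-plane, and $h(s_1)=\O(\log A)$. Let $\mu$ be its minimum on the disc $D=\{|s-2|\le\frac12\}$. The Green function $\log|(s+2)/(s-2)|$ is at most $\log9$ on $\partial D$, and at least $s_1$ at the point $s_1$. The minimum principle yields $h(s_1)\ge\mu s_1/\log9$. Thus $\mu=\O(A^{1/2}\log A)$, and
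\begin{equation}\label{low}
\max_Dv_r\to0.
\end{equation}

We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. A sequence that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\mathrm{loc}}$ to a subharmonic function $v$. In the latter case, $\limsup\max_Dv_r\le\max_Dv$ along the subsequence. The first alternative is excluded by \eqref{low}.

Let $v$ be any such limit. By \eqref{right} and \eqref{low}, $v\le0$ in the right half-plane and $\max_Dv=0$. Hence $v=0$ there. In the left half-plane, \eqref{wv2} and \eqref{left} show that $v\le\max(W,0)$, and that $v=W$ wherever $W>0$.

For fixed $y$, the function $W(x+\im y)=\e^x\cos y-1-x$ decreases strictly from $+\infty$ to $\cos y-1$ as $x$ increases from $-\infty$ to $0$. Therefore $\Sigma$ is a continuous graph $x=x(y)\le0$. To the left of it, $v=W$. The region to the right of it is connected, $v\le0$ there, and $v=0$ on an open subset. By the maximum principle, $v=0$ in that whole region.

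All subsequential limits thus coincide with $V-1-\Re s$. Taking Laplacians gives the convergence of the counting measures. The function $V$ is harmonic off $\Sigma$, and its gradient jumps by $|\e^s-1|$ across $\Sigma$. Hence the support of $\Delta V$ is $\Sigma$. This proves Theorem \ref{thmE}.

For Theorem \ref{thmA}, let $r\to\infty$ outside $E$ and take $n=\lfloor\nu\rfloor$. By \eqref{om}, the point $s_*=\log\omega_0+\pi\im$ lies on $\Sigma$. Theorem \ref{thmE} provides zeros $z=z_r\e^{s/N}$ of $S_n$ with $s\to s_*$, and these tend to infinity. By \eqref{wv2},
\[
\log|f(z)|=A\Re\e^s+o(A)\sim-\omega_0A,\qquad \log M(|z|,f)=A\e^{\Re s}+o(A)\sim\omega_0A.
\]
This is \eqref{sharp}.

Next, fix a small disc about $s_*$ in which $\Re\e^s<-0.27$. For large $r$, the map $s\mapsto z$ is injective on it. By Theorem \ref{thmE}, the disc yields at least $2cA$ zeros of $S_n$, with $c>0$ absolute, and $\log|f|\le-0.26A$ at each of them. Finally, $n\sim NA$ and \eqref{wv1} imply that $A\ge(1-o(1))L(n)$. \qed

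\section{Proof of Theorem \ref{thmB}}\label{s5}

In an arbitrary component there is no explicit expansion. We examine each partial sum in the region where its last term first becomes comparable with $f$. If the partial sums have no zeros, Schottky's theorem controls them there, and forces the series to break up into a few blocks. The following lemma shows that a sum of a few such blocks cannot be very small.

\begin{lemma}\label{tur}
Let $p(\zeta)=\sum_{j=0}^kb_j\e^{j\zeta}$, $0<\delta\le1$ and $X\ge\max(2,k+1,1/\delta)$. Suppose that there are integers $-1=k_0<k_1<\dots<k_m=k$ such that $b_{k_i}\ne0$ and
\[
|b_j|\le X|b_{k_i}|\qquad(k_{i-1}<j\le k_i,\ 1\le i\le m).
\]
Then $\max_j|b_j|\le X^{27m/\delta}\max_{|\zeta|\le\delta}|p(\zeta)|$.
\end{lemma}

\begin{proof}
Let $p_i$ be the sum of the terms with $k_{i-1}<j\le k_i$, and let $\mathcal W$ be the Wronskian of $p_1,\dots,p_m$. By multilinearity,
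\[
\mathcal W(\zeta)=\sum_{j_1,\dots,j_m}\mathcal V(j_1,\dots,j_m)\prod_{i=1}^mb_{j_i}\e^{j_i\zeta},\qquad \mathcal V(j_1,\dots,j_m)=\prod_{\alpha<\beta}(j_\beta-j_\alpha),
\]
where $j_i$ runs over the $i$th block. The sum has at most $X^m$ terms. By telescoping in $\alpha$,
\begin{equation}\label{vand}
0<\frac{\mathcal V(j_1,\dots,j_m)}{\mathcal V(k_1,\dots,k_m)}\le\prod_{\beta=2}^m\prod_{\alpha<\beta}\frac{k_\beta-k_{\alpha-1}}{k_\beta-k_\alpha}=\prod_{\beta=2}^m\frac{k_\beta+1}{k_\beta-k_{\beta-1}}\le X^m.
\end{equation}
Let $R$ be $\mathcal W$ divided by its term with $j_i=k_i$ for all $i$. Then $R$ is a polynomial in $\e^{-\zeta}$ with constant term $1$, and $|R(\im\theta)|\le X^{3m}$ for real $\theta$. By Jensen's inequality,
\[
\int_{-\pi}^{\pi}\big(3m\log X-\log|R(\im\theta)|\big)\,\d\theta\le6\pi m\log X.
\]
The integrand is non-negative, so there is a $\theta_0$ with $|\theta_0|\le\delta/2$ and
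\begin{equation}\label{Rlow}
|R(\im\theta_0)|\ge X^{-6\pi m/\delta}.
\end{equation}

Now fix $i$. The Wronskian is unchanged if $p_i$ is replaced by $p$. Expanding only the other blocks, we obtain
\[
\mathcal W(\zeta)=\pm\sum_{(j_l)_{l\ne i}}\mathcal V\big((j_l)_{l\ne i}\big)\prod_{l\ne i}b_{j_l}\e^{j_l\zeta}\cdot\prod_{l\ne i}\Big(\frac{\d}{\d\zeta}-j_l\Big)p(\zeta).
\]
The bound \eqref{vand} remains true when the index $i$ is omitted from both products $\mathcal V$, because every factor in its double product is at least $1$. Also $\mathcal V((k_l)_{l\ne i})\le\mathcal V(k_1,\dots,k_m)$.

Write $P=\max_{|\zeta|\le\delta}|p|$. By Cauchy's estimates, the differential expression in $p$ has modulus at most $(k+2m/\delta)^{m-1}P\le X^{4m}P$ at $\im\theta_0$. Hence $|R(\im\theta_0)|\le X^{7m}P/|b_{k_i}|$. Together with \eqref{Rlow} and the hypothesis on the blocks, this gives the result.
\end{proof}

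Let $\Omega$ be a component of $\{|f|<\varepsilon\}$. Suppose, for a contradiction, that $S_n$ has no zeros in $\Omega$ for all $n\ge n_0$. By Hurwitz's theorem, $f$ has no zeros in $\Omega$. Thus $u=\log(\varepsilon/|f|)$ is positive and harmonic in $\Omega$, and vanishes on $\partial\Omega$. By the Phragm\'en--Lindel\"of principle, $u$ is unbounded. Passing to a component of a smaller sublevel set inside $\Omega$, we may assume that $\varepsilon\le1$ and $0\notin\Omega$. We extend $u$ by zero to a subharmonic, locally Lipschitz function on $\mathbb C$.

By the maximum principle, $\Omega$ is simply connected. Let $d$ be its hyperbolic distance, normalised so that $d(0,\varrho)=\log\frac{1+\varrho}{1-\varrho}$ in the unit disc. Schottky's theorem, in the form given by Ahlfors \cite{Ah}, states that if $w$ is holomorphic in $\Omega$ and omits $0$ and $1$, then
\begin{equation}\label{sch}
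\log|w(y')|\le\e^{d(y,y')}\big(7+\log^+|w(y)|\big)\qquad(y,y'\in\Omega).
\end{equation}

We call an index $k$ \emph{significant} at $z\in\Omega$ if $4(k+1)^2|c_kz^k|\ge|f(z)|$. If no index greater than $k$ is significant at $z$, then
\begin{equation}\label{insig}
|f(z)-S_k(z)|\le\tfrac14|f(z)|.
\end{equation}
Fix $z_0\in\Omega$. Fix also $K_0>n_0$ such that $c_{K_0}\ne0$ and no greater index is significant at $z_0$. Below, $C$ and $c$ are positive constants that may depend on these choices, but not on $t$.

\subsection{Choice of a radius}
Let $H(t)=\log M(\e^t,f)$. There are arbitrarily large $t$ for which
\begin{equation}\label{borel}
H(t+5\eta)\le2H,\qquad\text{where } H=H(t),\quad\eta=H^{-1/2}.
\end{equation}
Otherwise, iterating the map $t\mapsto t+5H(t)^{-1/2}$ would produce a bounded sequence on which $H$ is unbounded. We fix a large $t$ satisfying \eqref{borel}.

By Jensen's formula, the mean of $\log^+|1/f|$ on the circle $\log|z|=t+5\eta$ is at most $2H+C$. Since $u\le\log^+|1/f|$, the Poisson bound for subharmonic functions gives
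\begin{equation}\label{ubound}
u(z)\le B:=CH^{3/2}\qquad(\log|z|\le t+4\eta).
\end{equation}

\subsection{A short path}
Let $G$ be the Green function of $\Omega$ with pole at $z_0$. Let $G_*$ be its supremum on the part of $\Omega$ where $t+\eta\le\log|z|\le t+2\eta$. Choose a smooth radial function $\chi$ that equals $1$ for $\log|z|\le t+\eta$ and $0$ for $\log|z|\ge t+2\eta$, and satisfies
\[
\iint\big(|\Delta\chi|+|\nabla\chi|^2\big)\le C/\eta.
\]
The function $\chi u$ is bounded and vanishes on $\partial\Omega$. In $\Omega$, its Laplacian is bounded and has bounded support. It is therefore a Green potential, and
\[
u(z_0)=-\frac1{2\pi}\iint_\Omega G\,(u\,\Delta\chi+2\nabla u\cdot\nabla\chi).
\]

Caccioppoli's inequality for the non-negative subharmonic function $u$ reads $\iint\psi^2|\nabla u|^2\le4\iint u^2|\nabla\psi|^2$. Take for $\psi$ a radial cut-off that equals $1$ on the support of $\nabla\chi$ and is supported in $t<\log|z|<t+3\eta$. The right-hand side is then at most $CB^2/\eta$. By the Cauchy--Schwarz inequality,
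\[
u(z_0)\le CG_*B/\eta\le CG_*H^2.
\]
Since $d(z_0,z)=\log\coth(G(z)/2)$, some point of $\Omega$ with $\log|z|\ge t+\eta$ lies within distance $3\log H$ of $z_0$.

Follow the geodesic from $z_0$ towards this point, and stop when it first meets the circle $\log|z|=t+\eta$. Let $\Gamma_i$ be the closed initial arc of hyperbolic length $i$, or the whole path if that is shorter. Put $t_i=\max_{\Gamma_i}\log|z|$. We have $t_0<t$, and $t_i=t+\eta$ for some $i\le4\log H$. Hence there is an $l$ with $1\le l\le4\log H$ and
\[
t_l\ge t+\frac\eta2,\qquad t_l-t_{l-1}\ge\frac{\eta}{8\log H}.
\]
Choose $z'\in\Gamma_l$ with $\log|z'|=t_l$. A point of $\Gamma_{l-1}$ lies within distance $1$ of $z'$, and $\log z$ is univalent in $\Omega$. By Koebe's distortion and one-quarter theorems, the hyperbolic ball of radius $1$ about $z'$ contains
\[
D'=\{z'\e^\zeta:|\zeta|\le\delta\},\qquad\delta=c\,\eta/\log H\le\eta.
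\]
We now redefine $\Gamma_{l+1}=\Gamma_l\cup D'$. The compact sets $\Gamma_0\subset\dots\subset\Gamma_{l+1}\subset\Omega$ have three properties:
\begin{itemize}
\item they all lie in $\log|z|\le t+2\eta$;
\item every point of $\Gamma_i$ is within distance $1$ of $\Gamma_{i-1}$;
\item $|z|\le|z'|$ on $\Gamma_l$.
\end{itemize}

\subsection{The blocks}
For $1\le i\le l+1$, let $K_i$ be the largest of $K_0$ and the indices that are significant at some point of $\Gamma_i$. If $k$ is such an index, then \eqref{borel}, \eqref{ubound} and Cauchy's inequality give
\[
\varepsilon\e^{-B}\le4(k+1)^2\e^{2H-3k\eta}.
\]
Hence $K:=K_{l+1}\le H^3$.

Suppose that $k=K_i>K_{i-1}$. Then $c_k\ne0$, and the function
\[
w(z)=\frac{S_k(z)}{c_kz^k}=1+\frac{S_{k-1}(z)}{c_kz^k}
\]
is holomorphic in $\Omega$ and omits $0$ and $1$. Let $y\in\Gamma_i$ be a point at which $k$ is significant. By \eqref{insig}, $|w(y)|\le5(k+1)^2$. Choose $y'\in\Gamma_{i-1}$ with $d(y,y')\le1$. Then $|w(y')|\le H^C$ by \eqref{sch}.

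No index $j>K_{i-1}$ is significant at $y'$. Using \eqref{insig} again, we find that for $K_{i-1}<j\le k$,
\[
|c_jy'^j|\le|f(y')|\le\tfrac43|S_k(y')|\le H^C|c_ky'^k|.
\]
Since $|y'|\le|z'|$ and $j\le k$, it follows that
\[
|c_jz'^j|\le H^C|c_{K_i}z'^{K_i}|\qquad(K_{i-1}<j\le K_i).
\]
The same bound holds for the first block $0\le j\le K_0$, because $K_0$ is fixed and $|z'|\ge1$.

We can thus apply Lemma \ref{tur} to $p(\zeta)=S_K(z'\e^\zeta)$. The blocks end at the distinct values of the $K_i$, so $m\le5\log H$, and we may take $X=H^C$. By \eqref{insig}, $|p|\le2$ for $|\zeta|\le\delta$. Therefore
\[
|c_jz'^j|\le\exp\big(CH^{1/2}\log^3H\big)
\]
for $j\le K$. This bound is also true for $j>K$, since such indices are not significant at $z'$. As $\log|z'|\ge t+\eta/2$, summing the series on the circle $|z|=\e^t$ yields
\[
H\le CH^{1/2}\log^3H+\log(C/\eta).
\]
This is impossible for large $t$, and Theorem \ref{thmB} is proved. \qed

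\section{Comparisons and examples}\label{s6}

\subsection{The incomplete gamma function}
Take $f(z)=\e^z$ and $r=n+1$. Then $\kappa_1=0$, $\kappa_3=1$, and Laplace's method gives $\sqrt{2\pi a}\,J(0)\to-\frac12$. By \eqref{C0}, $C_0(\tau)\to-\frac16\tau^2-\frac13$. The variable used in \eqref{nod} is
\[
a^{1/2}\big(\e^{\tau a^{-1/2}}-1\big)=\tau+\tfrac12\tau^2a^{-1/2}+\cdots.
\]
After this substitution, the first coefficient in \eqref{nod} becomes $\frac13(\tau^2-1)-\frac12\tau^2$, which is the same polynomial.

\subsection{Two peaks}
For $f(z)=\exp(z^2)$ we have $N=2$, and there is a second peak at $-z_r$. It contributes to $J$ at leading order, and
\[
\sqrt{2\pi a}\,J(0)=-\tfrac14\big(1+(-1)^{n+1}\big)+o(1).
\]
When an even $n$ is increased by $1$, the change in this quantity cancels the change in $-\kappa_1$. This agrees with the identity $S_n=S_{n+1}$ for even $n$.

\subsection{Infinite order}
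For $f(z)=\exp(\e^z)$ we have $z_r=r$, $A=\e^r$, $N=r$ and $n\sim r\e^r$. The curve of Theorem \ref{thmE} appears at $z=r+s+o(1)$ with $s\in\Sigma$. In particular, $S_n$ has zeros near $r+\log\omega_0\pm\pi\im$, and at these zeros $\log|f|\sim-\omega_0n/\log n$.

\subsection{Exceptional indices}
There are a zero-free entire function $f$ and indices $n_j\to\infty$ such that $|f|\ge\e^j$ at \emph{every} zero of $S_{n_j}$. Thus some indices have to be excluded in Theorems \ref{thmA} and \ref{thmB}.

To construct $f$, start with $g_1(z)=z$, $R_1=1$ and $n_0=0$. Suppose that a polynomial $g_j$ and a radius $R_j$ are given. Choose $n_j>n_{j-1}$ so that the zero set $Z_j$ of the $n_j$th partial sum of $\e^{g_j}$ lies outside the disc $|z|\le R_j$. By Runge's theorem, there is a polynomial $h_j$, divisible by $z^{n_j+1}$, such that
\[
|h_j|\le2^{-j}\ \text{ for } |z|\le R_j,\qquad \Re(g_j+h_j)\ge j+1\ \text{ on } Z_j.
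\]
Put $g_{j+1}=g_j+h_j$, and choose $R_{j+1}>R_j+1$ so that $Z_j$ lies in $|z|\le R_{j+1}$. The $g_j$ converge to an entire function $g$. The functions $f=\e^g$ and $\e^{g_j}$ have the same $n_j$th partial sum, and $\Re g\ge j$ on $Z_j$.

\appendix

\section{The local behaviour of $\log f$}\label{app}

We prove Lemma \ref{WV}. Let $r=\e^t$, and let $\Phi(t)=\log M(\e^t,g)$, which is a convex function. We first find a number $N_0=N_0(t)$ such that, outside a set of $t$ of finite measure and as $t\to\infty$,
\begin{equation}\label{conv}
\Phi(t+x/N_0)=\Phi(t)+x+o(1),\qquad 1\le N_0\le\Phi(t)\log^2\Phi(t),
\end{equation}
uniformly for bounded real $x$. If $g$ is a polynomial, then $N_0=\deg g$ has these properties.

Otherwise, let $N_0$ be the right derivative $\Phi'(t)$, which increases to infinity. For large integers $j$, let $t_j=\inf\{t:\Phi'(t)\ge j^2\}$. We remove the intervals $|t-t_j|\le j^{-3/2}$, which have finite total length. If $t$ remains and $t_j<t<t_{j+1}$, then $j^2\le\Phi'<(j+1)^2$ within distance $(j+1)^{-3/2}$ of $t$. For bounded $x$ and large $j$, the point $t+x/N_0$ lies in this range. Hence the first relation in \eqref{conv} holds with error $\O(1/j)$. We also remove the large $t$ for which $\Phi'>\Phi\log^2\Phi$. Their measure is at most $\int\Phi'/(\Phi\log^2\Phi)\,\d t<\infty$. This establishes \eqref{conv}.

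For $|\xi|=r$, consider the entire functions
\[
s\mapsto\frac{\e^{-s}g(\xi\e^{s/N_0})}{M(r,g)}.
\]
By \eqref{conv}, they are bounded by $1+o(1)$ on each compact set. By the theorems of Montel and Liouville, every sequence of them with $r\to\infty$ has a subsequence converging to a constant. Therefore
\begin{equation}\label{pre}
g(\xi\e^{s/N_0})=g(\xi)\e^s+o(M(r,g)),
\end{equation}
uniformly in $\xi$ and in bounded $s$.

Choose $\xi$ with $|g(\xi)|=M(r,g)$, and take $s=-\im\arg g(\xi)$. Then \eqref{pre} shows that $A=\max_{|z|=r}\Re g\sim M(r,g)$. Since $\Re g(z_r)=A$ and $|g(z_r)|\le M(r,g)$, we obtain $g(z_r)\sim A$. Differentiating \eqref{pre} at $s=0$, with $\xi=z_r$, gives $\nu\sim N_0A$, that is, $N\sim N_0$. The assertions \eqref{wv1} and \eqref{wv2} now follow from \eqref{conv} and \eqref{pre}. \qed

\end{document}
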